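\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\vp}{{\varphi}}
\newcommand{\p}{{\partial}}
\newcommand{\mc}{\mathcal}
\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Cycl}{Cycl}

\numberwithin{equation}{section}

\begin{document}

\title[Cyclicity on center manifolds]{Finite and infinite cyclicity on two dimensional center manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34C07, 34C23, 34C45, 37G15}
\keywords{Center manifold; cyclicity; center; focus; nilpotent singularity; Hilbert's 16th problem.}

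\begin{abstract}
We show that the finiteness principle behind Hilbert's 16th problem fails on two dimensional center manifolds. First we give a one parameter family of cubic systems with a nilpotent center on an attracting center manifold, from which arbitrarily many limit cycles bifurcate. Infinite cyclicity already occurs for polynomial families in $\R^4$, for a dense set of non--real transversal eigenvalues. Then we prove that such eigenvalues are necessary, for analytic families that preserve a monodromic quasi--homogeneous leading part. If the transversal eigenvalues are real, as they always are in $\R^3$, the singularity is a center or a focus, its focal values decide which, and its cyclicity is finite. This holds although the center manifold need not be analytic.
\end{abstract}

\maketitle

\section{Background and statement of the main results}\label{s1}

Two questions are asked about a monodromic singularity of a planar system: whether it is a center or a focus, and how many limit cycles can bifurcate from it. The second is the local part of Hilbert's 16th problem. Let $\mc X_\ve$ be a family of vector fields with a singularity at the origin. Its {\it cyclicity} $\Cycl(\mc X_\ve,0)$ is the least $N$ for which there is a neighborhood of the origin containing at most $N$ limit cycles of $\mc X_\ve$ for all small $\ve$. It is $\infty$ if there is no such $N$. Roussarie's finite cyclicity conjecture \cite{Ro98} asserts in particular that this number is finite for every analytic family in the plane. A recent preprint \cite{OA26} announces a bound for the total number of limit cycles of a planar polynomial system in terms of its degree.

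We will work with the singularities for which the planar answer is classical. Let $p,q$ be positive integers. A polynomial vector field $(P,Q)$ is {\it quasi--homogeneous of degree $\kappa$} if
\[
P(t^px,t^qy)=t^{p+\kappa}P(x,y),\qquad Q(t^px,t^qy)=t^{q+\kappa}Q(x,y).
\]
It is {\it monodromic} if $pxQ-qyP\ne0$ on $\R^2\setminus\{0\}$. A Hopf singularity has a monodromic leading part with $\kappa=0$. The simplest degenerate example is the nilpotent center $\dot x=y$, $\dot y=-2x^3$, with $(p,q,\kappa)=(1,2,1)$. For such leading parts the return map is analytic in weighted polar coordinates, and Bautin's argument \cite{Ba52} gives the following statement; see \cite{Ro98,GGG11}.

\smallskip
\noindent{\bf Bautin finiteness Theorem}. {\it Consider an analytic family of planar systems whose leading parts at the origin are monodromic and quasi--homogeneous, with fixed $p,q,\kappa$. Then the origin is a center or a focus, and its cyclicity is finite.}
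\smallskip

In higher dimensions the same questions are posed on a two dimensional center manifold. For a pair of pure imaginary eigenvalues the planar theory carries over. By Lyapunov's theorem a center on the center manifold is characterized by an analytic first integral, and the center manifold is then analytic \cite{Bi79,Si85}. Buic\u a, Garc\'ia and Maza \cite{BGM12,BGM14} in $\R^3$, and Zhang \cite{Zh14} in $\R^n$ under a non--resonance condition, characterized centers by inverse Jacobian multipliers. They also computed the cyclicity of a focus from the vanishing multiplicity of such a multiplier. Garc\'ia, Maza and Shafer \cite{GMS18} bounded the cyclicity of centers in $\R^3$ by means of the Bautin ideal. For lower bounds see \cite{GQ21}.

Much less is known when the two central eigenvalues vanish. Nilpotent centers in $\R^3$ were studied by Pessoa and Queiroz \cite{PQ23}, largely on analytic center manifolds. In general the reduced system is only smooth, and smooth planar families can have infinite cyclicity. The question is whether the analyticity of the ambient system restores finiteness. We will see that the answer depends on the transversal eigenvalues.

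Consider real analytic families $\mc X_\ve$ in $\R^n$ of the form
\begin{equation}\label{e1}
\dot x=f_1(x,y,z,\ve),\qquad \dot y=f_2(x,y,z,\ve),\qquad \dot z=Az+f(x,y,z,\ve),
\end{equation}
where $z\in\R^{n-2}$, $\ve\in\R^m$ is small, and $A$ has no eigenvalue on the imaginary axis. We assume that $f_1,f_2,f$ contain no terms linear in $z$ when $\ve=0$, and that for every $\ve$ the origin is a singularity with a double zero eigenvalue. Then there are center manifolds
\[
\mc M^c=\{z=\psi(x,y,\ve)\}
\]
of any prescribed finite smoothness, and we always take this smoothness large. The Taylor series of $\psi$ in $(x,y)$ is unique, and $\mc M^c$ contains all periodic orbits that are close enough to the origin \cite{Si85,Va89}. Our standing assumption is the following.

\smallskip
\begin{itemize}
\item[$(H)$] There are $p,q$ and $\kappa\ge1$ such that, for all small $\ve$, the Taylor series of $\mc X_\ve|_{\mc M^c}$ is a monodromic quasi--homogeneous vector field of degree $\kappa$ plus terms of higher quasi--homogeneous degree.
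\end{itemize}
\smallskip

Under $(H)$ the singularity does not split, and no separatrix loops appear near it. Nevertheless Bautin's theorem fails, even for a cubic perturbation of the simplest nilpotent center.

\begin{theorem}\label{t1}
The family of cubic systems in $\R^6$
\begin{equation}\label{e2}
\begin{aligned}
\dot x&=y+\ve(2z_1-z_3), &\qquad \dot y&=-2x^3+2\ve x(2z_1-z_2+z_3),\\
\dot z_1&=-z_1+x^2+y, & \dot z_2&=-2z_2+x^2+y,\\
\dot z_3&=-z_3+z_4+x^2+y, & \dot z_4&=-z_3-z_4+x^2+y,
\end{aligned}
\end{equation}
with $\ve\in\R$, satisfies $(H)$ and has $\Cycl(\mc X_\ve,0)=\infty$. More precisely, given a neighborhood $U$ of the origin and an integer $N$, system \eqref{e2} has at least $N$ hyperbolic limit cycles in $U$ for all sufficiently small $\ve\ne0$.
\end{theorem}

The eigenvalues of \eqref{e2} at the origin are $0,0,-1,-2,-1\pm i$ for every $\ve$, so these limit cycles lie on an attracting surface. We will compute the Melnikov function exactly. On the unperturbed orbit of period $T$ it equals
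\begin{equation}\label{e3}
\frac{16\pi^2\cos(T/2)}{\sinh(T/2)\left(\cosh^2(T/2)-\cos^2(T/2)\right)} .
\end{equation}
Since $T$ is inversely proportional to the amplitude, this function is flat at the origin and changes sign infinitely often.

Our second result shows that a single pair of non--real eigenvalues is enough, and that it can be arbitrarily close to the real axis.

\begin{theorem}\label{t2}
Let $\lambda\in\C$ satisfy $\re\lambda\ne0$, $\im\lambda\ne0$ and $(\im\lambda/\re\lambda)^2\in\mathbb Q$. Then there is a one parameter polynomial family \eqref{e1} in $\R^4$ satisfying $(H)$, such that $A$ has the eigenvalues $\lambda,\overline\lambda$ and $\Cycl(\mc X_\ve,0)=\infty$.
\end{theorem}

The third result goes in the opposite direction. In Section \ref{s3} we construct, by differentiations and quadratures, the formal series $\sum_{k\ge0}V_k(\ve)r^k$ of a bifurcation function. We call its coefficients the {\it focal values}. They are analytic in $\ve$, and the ideal $\mc B$ that they generate in the ring $\C\{\ve\}$ of convergent power series is the {\it Bautin ideal}. This ring is Noetherian, so there is a least $l$ with $\mc B=(V_0,\ldots,V_l)$.

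\begin{theorem}\label{t3}
Assume that the analytic family \eqref{e1} satisfies $(H)$ and that all eigenvalues of $A$ are real. Then:
\begin{itemize}
\item[$(a)$] The origin is either a center or a focus of $\mc X_0|_{\mc M^c}$. It is a center if and only if $V_k(0)=0$ for all $k$, and in this case the center manifold of $\mc X_0$ is unique.
\item[$(b)$] $\Cycl(\mc X_\ve,0)\le l<\infty$.
\end{itemize}
\end{theorem}

Here $A$ may have eigenvalues of both signs, resonances and Jordan blocks. The theorem does not follow from the planar one, because $\mc M^c$ can fail to be analytic even at a center; see Remark \ref{r2}.

Stable directions can be added to the examples of Theorem \ref{t2}. So together our results say that {\it all analytic families in $\R^n$ satisfying $(H)$ have finite cyclicity if and only if $n\le3$}. We leave two questions open. One is whether $(a)$ can fail for a single system with non--real spectrum. The other is whether $(b)$ holds for unfoldings that destroy $(H)$.

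The closest earlier work that we know is by Bobie\'nski and \.Zo{\l}\k{a}dek. They studied the Melnikov integrals of a planar Hamiltonian system coupled to linear transversal equations \cite{BZ03}, and found a polynomial system with infinitely many limit cycles accumulating on a separatrix loop \cite{BZ07}. Their oscillation is a complex power of the energy, produced by a hyperbolic saddle. In our examples there is no saddle and the limit cycles shrink to a point. There the transversal contraction is infinitely stronger than the tangential dynamics, and an oscillation can be seen only if the whole asymptotic series of the Melnikov function cancels. We obtain this cancellation from elliptic functions with complex multiplication.

Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s2}, and Theorem \ref{t3} in Section \ref{s3}.

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s2}

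\subsection{Preparation to the proof}

Write $\x=(x,y)$. Let $H$ be a quasi--homogeneous polynomial that is positive for $\x\ne0$, and let $X$ be a nonzero constant multiple of its Hamiltonian vector field. Consider
\begin{equation}\label{e4}
\dot\x=X(\x)+\ve Y(\x,z),\qquad \dot z=Az+f(\x).
\end{equation}
Here $Y$ and $f$ are analytic for $\x\ne0$, $f(\x)\to0$ as $\x\to0$, and the eigenvalues of $A$ have negative real parts. For $h>0$ let $\x_h(t)$ be a solution of $\dot\x=X(\x)$ on the oval $H=h$, and let $T(h)$ be its period. For $\ve=0$ it lifts to exactly one periodic solution, with
\[
z_h(t)=\int_0^\infty e^{As}f(\x_h(t-s))\,ds .
\]
These periodic orbits shrink to the origin as $h\to0$. The {\it Melnikov function} is
\[
M(h)=\int_0^{T(h)}\nabla H(\x_h(t))\cdot Y(\x_h(t),z_h(t))\,dt .
\]
The next lemma is standard; compare \cite{BZ03}.

\begin{lemma}\label{l1}
Suppose that $M$ has a sequence of simple zeros tending to $0$. Then, given a neighborhood $U$ of the origin and an integer $N$, system \eqref{e4} has at least $N$ hyperbolic limit cycles in $U$ for all sufficiently small $\ve\ne0$.
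\end{lemma}

\begin{proof}
Use $(h,z)$ as coordinates on the section $y=0$, $x>0$. Near an unperturbed periodic orbit the Poincar\'e map is analytic and has the form
\[
(h,z)\longmapsto\left(h+\ve\, m(h,z,\ve),\ e^{AT(h)}z+b(h)+O(\ve)\right).
\]
Since $1$ is not an eigenvalue of $e^{AT(h)}$, the second fixed point equation has a locally unique solution $z=z^*(h,\ve)$. Moreover $m(h,z^*(h,0),0)=M(h)$. By the Implicit Function Theorem, a simple zero $h_0$ of $M$ continues to a fixed point for small $\ve\ne0$. One multiplier of this point is $1+\ve M'(h_0)+O(\ve^2)$, and the others lie inside the unit circle. It remains to apply this to $N$ zeros whose unperturbed orbits lie in $U$.
\end{proof}

We denote by $\langle\,\cdot\,\rangle$ the mean value of a periodic function. Let $\vp=\sum\vp_je^{ij\omega t}$ and $g=\sum g_je^{ij\omega t}$. If $\re b>0$ and $u$ is the periodic solution of $\dot u=-bu+\vp$, then
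\begin{equation}\label{e5}
\langle gu\rangle=\sum_{j\in\Z}\frac{g_{-j}\,\vp_j}{b+ij\omega}.
\end{equation}

We will use three classical Fourier expansions; see \cite[\S22.6]{WW} and \cite[\S22.11]{DLMF}. Consider the Jacobian elliptic functions with modulus $k$ and quarter periods $K$, $iK'$. Put $\tau=K'/K$, which may be any complex number with $\re\tau>0$. For $|\im v|<\pi\re\tau/2$,
\begin{equation}\label{e6}
\begin{aligned}
\cn\frac{2Kv}{\pi}&=\frac{\pi}{2kK}\sum_{j\text{ odd}}\frac{e^{ijv}}{\cosh(j\pi\tau/2)},\\
\dn\frac{2Kv}{\pi}&=\frac{\pi}{2K}\sum_{j\text{ even}}\frac{e^{ijv}}{\cosh(j\pi\tau/2)},\\
\dn^2\frac{2Kv}{\pi}&=\text{const}+\frac{\pi^2}{4K^2}\sum_{j\ne0\text{ even}}\frac{j\,e^{ijv}}{\sinh(j\pi\tau/2)}.
\end{aligned}
\end{equation}
The sums run over integers of both signs.

The next two lemmas sum the series that will come from \eqref{e5} and \eqref{e6}. They are partial fraction expansions of the kind studied by Cauchy and Ramanujan \cite[Chapter 14]{Be89}. For $j\ne0$ set
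\[
\gamma_j=\frac1{\sinh^2(j\pi/2)}\quad(j\text{ even}),\qquad
\gamma_j=\frac1{\cosh^2(j\pi/2)}\quad(j\text{ odd}),
\]
and define
\[
S_e(s)=\sum_{j\ne0\text{ even}}\frac{ij^3\gamma_j}{s+ij},\qquad
S_o(s)=\sum_{j\text{ odd}}\frac{ij^3\gamma_j}{s+ij}.
\]

\begin{lemma}\label{l2}
Let $a=1+i$ and
\[
E(\sigma)=\frac{\cos\pi\sigma}{\sinh\pi\sigma\,(\cosh^2\pi\sigma-\cos^2\pi\sigma)}
=\frac{\cos\pi\sigma}{\sinh\pi\sigma\,\sinh\pi a\sigma\,\sinh\pi\overline a\sigma}.
\]
Then for $\sigma>0$,
\[
S_e(2\sigma)-2S_e(\sigma)+2S_o(\sigma)-\re\big(aS_e(a\sigma)+aS_o(a\sigma)\big)=4\pi\sigma^3E(\sigma).
\]
\end{lemma}

\begin{proof}
The function $\sigma^3E(\sigma)$ is regular at $0$. Its poles are simple and lie at $-ij$, $-ij/a$ and $ij/\overline a$, for $j\in\Z\setminus\{0\}$. Choose circles $|\sigma|=R\to\infty$ that stay at a fixed positive distance from the poles. At a fixed distance from $\pi i\Z$ we have $|\sinh w|\ge ce^{|\re w|}$. So on these circles
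\[
|E(\sigma)|\le C\exp\big(\pi|\im\sigma|-2\pi\max(|\re\sigma|,|\im\sigma|)\big),
\]
which decays exponentially. By the residue theorem, $\sigma^3E(\sigma)$ is the sum of its principal parts.

The residue of $E$ at $-ij$ is
\[
\frac{(-1)^{j+1}\cosh j\pi}{\pi\sinh^2j\pi}=\frac1\pi\Big(\gamma_{2j}-\frac{(-1)^j}2\gamma_j\Big).
\]
Since $(-ij)^3=ij^3$, these poles contribute $S_e(2\sigma)-2S_e(\sigma)+2S_o(\sigma)$ to $4\pi\sigma^3E(\sigma)$.

At $\sigma_j=-ij/a=-ja/2$ we have $\overline a\sigma_j=-j$. The quotient $\cos\pi\sigma_j/\sinh\pi\sigma_j$ equals $-\coth(j\pi/2)$ for even $j$, and $\tanh(j\pi/2)$ for odd $j$. Hence the residue of $E$ at $\sigma_j$ is
\[
\frac{\cos\pi\sigma_j}{\sinh\pi\sigma_j}\cdot\frac{(-1)^{j+1}}{\pi a\sinh j\pi}=\frac{\gamma_j}{2\pi a}.
\]
These poles contribute $2a^{-3}(S_e+S_o)(a\sigma)$, and $2a^{-3}=-a/2$. For real $\sigma$ the remaining poles contribute the complex conjugate. Adding the three contributions gives the identity.
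\end{proof}

\begin{lemma}\label{l3}
Let $\re a>0$ and $\im a>0$, and put $\mu=i\overline a/a$, so that $\re\mu>0$. Let $\beta>0$ be sufficiently small and put $u_0=\pi+i\beta/a$. Then for $\sigma>0$,
\[
\re\Big(\frac1{a^2}\sum_{j\ne0}\frac{j^2\cos ju_0}{(a\sigma+ij)\sinh j\pi\mu}\Big)
=\frac\pi2\,\frac{\sigma^2\cos\beta\sigma}{|\sinh\pi a\sigma|^2}.
\]
\end{lemma}

\begin{proof}
Consider the meromorphic function
\[
\frac{\sigma^2\cos\beta\sigma}{\sinh\pi a\sigma\,\sinh\pi\overline a\sigma},
\]
which is regular at $0$. Since $a$ and $\overline a$ are linearly independent over $\R$, we have $|\re a\sigma|+|\re\overline a\sigma|\ge c|\sigma|$ for some $c>0$. If $\beta<\pi c$, the function decays exponentially on the circles $|a\sigma|=N+1/2$. So it is the sum of its principal parts.

At $\sigma_j=-ij/a$ we have $\overline a\sigma_j=-j\mu$ and $\cos\beta\sigma_j=(-1)^j\cos ju_0$. The principal part there is
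\[
\frac{(-1)^{j+1}\sigma_j^2\cos\beta\sigma_j}{\pi a\,(\sigma-\sigma_j)\sinh j\pi\mu}
=\frac{j^2\cos ju_0}{\pi a^2(a\sigma+ij)\sinh j\pi\mu}.
\]
For real $\sigma$ the other poles, $\overline{\sigma_j}$, give the complex conjugates of these terms.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Give $x$ and $y$ the weights $1$ and $2$, and put $\vp=x^2+y$. On the center manifold of \eqref{e2} we have $(z_1,z_2,z_3,z_4)=(\vp,\vp/2,\vp,0)$ up to terms of weight at least $3$. So the leading part of the reduced system is
\[
\dot x=y+\ve\vp,\qquad \dot y=-2x^3+5\ve x\vp .
\]
It is quasi--homogeneous of degree $1$. It is monodromic for $\ve=0$, and therefore for all small $\ve$. This verifies $(H)$.

System \eqref{e2} has the form \eqref{e4} with $H=x^4+y^2$. On the oval $H=r^4$ the unperturbed solution is $x=r\cn(\sqrt2\,rt)$, with modulus $k=1/\sqrt2$. For this modulus $\tau=1$ and $\cn^2=2\dn^2-1$. Put
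\[
\omega=\frac{2\pi}T=\frac{\pi r}{\sqrt2\,K},\qquad \sigma=\frac1\omega .
\]
From \eqref{e6} and $y=\dot x$ we obtain
\[
x^2=\text{const}+\omega^2\sum_{j\ne0\text{ even}}\frac{j\,e^{ij\omega t}}{\sinh(j\pi/2)},\qquad
y=i\omega^2\sum_{j\text{ odd}}\frac{j\,e^{ij\omega t}}{\cosh(j\pi/2)} .
\]
Thus $x^2$ carries the even harmonics of $\vp$, $y$ carries the odd ones, and $\vp_j\vp_{-j}=\omega^4j^2\gamma_j$ for all $j\ne0$.

Let $u_b$ be the periodic solution of $\dot u=-bu+\vp$. Since $4xy=2\frac{d}{dt}x^2$ and $4x^3=-2\dot y$, formula \eqref{e5} gives
\begin{equation}\label{e7}
\langle4xy\,u_b\rangle=-2\omega^4S_e(b\sigma),\qquad
\langle4x^3u_b\rangle=2\omega^4S_o(b\sigma).
\end{equation}
On the unperturbed periodic orbit we have $z_1=u_1$, $z_2=u_2$ and $z_3+iz_4=au_a$, where $a=1+i$. By \eqref{e7} and Lemma \ref{l2},
\begin{align*}
M&=T\big\langle4x^3(2z_1-z_3)+4xy(2z_1-z_2+z_3)\big\rangle\\
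&=2T\omega^4\Big(2S_o(\sigma)-2S_e(\sigma)+S_e(2\sigma)-\re\big(aS_o(a\sigma)+aS_e(a\sigma)\big)\Big)\\
&=16\pi^2E(\sigma).
\end{align*}
This is formula \eqref{e3}. The function $E$ has a simple zero at each of $\sigma=\frac12,\frac32,\frac52,\ldots$, and $\sigma$ is a constant multiple of $h^{-1/4}$. So $M$ has a sequence of simple zeros tending to $h=0$, and Lemma \ref{l1} finishes the proof. \qed

\begin{remark}\label{r1}
One more variable makes the example quadratic. In \eqref{e2} replace $-2x^3$ by $-2xz_5$, and add the equation $\dot z_5=2x\dot x+x^2-z_5$, with $\dot x$ taken from \eqref{e2}. The hypersurface $z_5=x^2$ is invariant and attracting, and it carries system \eqref{e2}. Hence a family of quadratic systems in $\R^7$ can have infinite cyclicity on a two dimensional center manifold.
\end{remark}

\begin{remark}\label{r2}
The system $\dot x=y$, $\dot y=-2x^3$, $\dot z=-z+x^2+y$ in $\R^3$ has a center on its center manifold, but this manifold is not analytic. Otherwise $\langle4x^3z\rangle$ would be analytic in $\omega$ at $0$. By \eqref{e7} it equals $2\omega^4S_o(1/\omega)$, which has a pole at $\omega=i/j$ for every odd $j$.
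\end{remark}

\subsection{Proof of Theorem \ref{t2}}

After reversing time and exchanging $\lambda$ with $\overline\lambda$ if necessary, we may write $\lambda=-a$ with $\re a>0$ and $\im a>0$. Take $\mu$, $\beta$ and $u_0$ as in Lemma \ref{l3}, with $\beta$ so small that $|\im u_0|<\pi\re\mu/2$. By hypothesis
\[
\im\mu=\frac{(\re a)^2-(\im a)^2}{|a|^2}
\]
is rational. Fix a positive integer $\nu$ with $\nu\im\mu\in\Z$. We first construct a rational system and then make it polynomial.

Define
\[
D(u)=\sum_{j\in\Z}\frac{e^{iju}}{\cosh(j\pi\mu/2)},\qquad
F(u)=\sum_{j\ne0}\frac{j\,e^{iju}}{\sinh(j\pi\mu/2)}.
\]
By \eqref{e6} with $\tau=\mu/2$ and $u=2v$, the function $D$ is a multiple of $\dn$, and $F$ is an affine function of $\dn^2$. So both extend to even elliptic functions with periods $2\pi$ and $2\pi i\mu$. By the choice of $\nu$, the number $2\pi i\nu\re\mu$ is a period too.

Now choose the real modulus $k\in(0,1)$ for which $K'/K=\nu\re\mu$, and put $k'=\sqrt{1-k^2}$. From here on $\dn$ and $K$ refer to this modulus. The function $\dn^2(Ku/\pi)$ is even and has order two for the lattice generated by $2\pi$ and $2\pi i\nu\re\mu$. Every even elliptic function for this lattice is therefore a rational function of it. Thus there are complex rational functions $R_1,R_2$ such that
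\[
D(u)=R_1\big(\dn^2(Ku/\pi)\big),\qquad F(u+u_0)+F(u-u_0)=R_2\big(\dn^2(Ku/\pi)\big).
\]
The left hand sides are finite for real $u$, so $R_1$ and $R_2$ have no poles on $[k'^2,1]$.

Set
\[
H=(x^2+y^2)(x^2+k'^2y^2),\qquad X=(-H_y,H_x),\qquad W=\frac{k'^2(x^2+y^2)}{x^2+k'^2y^2}.
\]
On the oval $H=h$ the function $s=x^2+y^2$ satisfies $\dot s=4k^2xys$, and hence
\[
\dot s^2=16(s^2-h)(h-k'^2s^2).
\]
With a suitable origin of time we get $s=(\sqrt h/k')\dn(4\sqrt h\,t)$. Since $W=k'^2s^2/h$, this gives
\[
W=\dn^2(K\omega t/\pi),\qquad \omega=4\pi\sqrt h/K .
\]
Define
\[
f=H\,R_1(W),\qquad g=ia^{-2}\,X\big(H\,R_2(W)\big),
\]
where $X$ acts as a derivation. These are complex valued homogeneous rational functions of degrees $4$ and $6$, with no poles on $\R^2\setminus\{0\}$. Consider the system
\begin{equation}\label{e8}
\dot\x=X(\x)+\ve\re\big(g(\x)z\big)\,\x,\qquad \dot z=-az+f(\x),\qquad z\in\C=\R^2 .
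\end{equation}
Along the oval $H=h$ the Fourier coefficients of $f$ and $g$ are
\[
f_j=\frac h{\cosh(j\pi\mu/2)},\qquad g_0=0,\qquad
g_{-j}=\frac{2h\omega\,j^2\cos ju_0}{a^2\sinh(j\pi\mu/2)}\quad(j\ne0).
\]
We have $\nabla H\cdot\x=4H$. So \eqref{e5} and Lemma \ref{l3}, with $\sigma=1/\omega$, yield
\[
M(h)=4h\,T(h)\re\langle gz_h\rangle=8\pi h^3\,T(h)\,\frac{\sigma^2\cos\beta\sigma}{|\sinh\pi a\sigma|^2}.
\]
Since $\sigma$ is a constant multiple of $h^{-1/2}$, Lemma \ref{l1} applies to \eqref{e8}.

It remains to remove the denominators. In lowest terms, the denominators of $f$ and $g$ are binary forms without real zeros. Let $\Delta$ be the product of these forms and of their complex conjugates. It is a positive definite real form, of degree $2d$ say. The map
\[
\x=\Delta(\y)^{1/2}\,\y
\]
is a homeomorphism of $\R^2$ and an analytic diffeomorphism of $\R^2\setminus\{0\}$. By homogeneity and Euler's identity it transforms \eqref{e8} into
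\begin{equation}\label{e9}
\dot\y=\Delta X-\frac{X(\Delta)}{2(d+1)}\,\y+\frac\ve{d+1}\re\big(\Delta^3g\,z\big)\,\y,\qquad
\dot z=-az+\Delta^2f,
\end{equation}
where $\Delta$, $X$, $X(\Delta)$, $f$ and $g$ are evaluated at $\y$. This system is polynomial.

The first two terms of $\dot\y$ form a homogeneous vector field $(P,Q)$ of ordinary degree $2d+3$, and $y_1Q-y_2P=4\Delta H>0$ for $\y\ne0$. The term containing $\ve$ has higher degree. So \eqref{e9} satisfies $(H)$. It is conjugate to \eqref{e8}, and therefore its cyclicity is infinite. \qed

\section{Proof of Theorem \ref{t3}}\label{s3}

\subsection{Preparation to the proof}

We will reduce the search for periodic orbits to a scalar equation $d(r,\ve)=0$. The Taylor series of $d$ in $r$ may diverge. The main point is that, for real spectrum, $d$ extends to a complex domain so large that it is still determined by this series. The exponential estimate in Lemma \ref{l6} follows the idea of Neishtadt \cite{Ne84}. Domains slightly smaller than a half plane are used as in Ilyashenko's work on Dulac's problem \cite{Il91}. The final count of zeros is that of Bautin's method; compare \cite{Ba52,FY97,Ro98}.

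In this section the hypotheses of Theorem \ref{t3} are in force. Periodic means $2\pi$--periodic in $\theta$.

\begin{lemma}\label{l4}
In suitable weighted cylindrical coordinates $(\theta,\rho,w)$, the orbits of \eqref{e1} satisfy
\begin{equation}\label{e10}
\begin{aligned}
\frac{d\rho}{d\theta}&=\rho\big(\nu(\ve)\,c(\theta,\ve)+\rho R_0(\theta,\rho,\rho w,\ve)\big),\\
\rho^\kappa\frac{dw}{d\theta}&=B(\ve)w+\rho\,G_0(\theta,\rho,w,\ve).
\end{aligned}
\end{equation}
Here $\langle c\rangle=1$ and $B(0)$ is a positive multiple of $A$. All the functions are periodic and real for real arguments. They are holomorphic and bounded for $|\im\theta|<\delta$, small $|\rho|$ and $|\ve|$, and third argument of norm less than $2$. The periodic orbits of \eqref{e1} near the origin correspond to the periodic solutions of \eqref{e10} with $\rho>0$ small and $|w|\le1$.
\end{lemma}

\begin{proof}
Put $L=p+q+\kappa+2$, and let $\psi_L$ be the Taylor polynomial of degree $L$ of $\psi$ in $(x,y)$. Its coefficients are analytic in $\ve$. The variable $Z=z-\psi_L$ satisfies
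\[
\dot Z=A(\ve)Z+O\big(|\x||Z|+|Z|^2+|\x|^{L+1}\big),\qquad A(0)=A .
\]
Substitute $x=\rho^p\cos\theta$, $y=\rho^q\sin\theta$ and $Z=\rho^Lw$. By $(H)$ and the choice of $L$ we get
\[
\dot\theta=\rho^\kappa\big(a(\theta,\ve)+O(\rho)\big),\quad
\dot\rho=\rho^{\kappa+1}\big(b(\theta,\ve)+O(\rho)\big),\quad
\dot w=A(\ve)w+O(\rho).
\]
The remainders are analytic, and the first two depend on $w$ only through $\rho w$. Since the leading part is monodromic, $a$ has no real zeros. Replacing $\theta$ by $-\theta$ if necessary, we have $a>0$.

Put $\nu=\langle b/a\rangle$ and $s(\theta)=\int_0^\theta(b/a-\nu)$. Take $\rho e^{-s}$ as the new radius and $\Omega\int_0^\theta e^{-\kappa s}/a$ as the new angle, where $\Omega(\ve)>0$ is chosen so that the period remains $2\pi$. The new angle has velocity $\rho^\kappa(\Omega+O(\rho))$. Dividing by it gives \eqref{e10}, with $B=A(\ve)/\Omega$ and $c=ae^{\kappa s}/\Omega$. The function $c$ is the derivative of the old angle with respect to the new one, so $\langle c\rangle=1$.

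Small periodic orbits lie on $\mc M^c$. There $Z=O(|\x|^{L+1})$, and so $w=O(\rho)$, uniformly in $\ve$. They project to simple closed plane curves along which $\theta$ is monotone, so they close after one turn. The converse is clear.
\end{proof}

We put $\rho=re^{rv}$, where $r=\rho(0)$. Then \eqref{e10} becomes
\begin{equation}\label{e11}
rv'=\nu c+rR(v,w),\qquad r^\kappa w'=B(\ve)w+rG(v,w),\qquad v(0)=0 .
\end{equation}
Here $R=e^{rv}R_0(\theta,re^{rv},re^{rv}w,\ve)$, and we suppress the arguments $\theta,r,\ve$ of $R$ and $G$. For periodic $\vp$ define
\[
\mc J\vp(\theta)=\int_0^\theta\big(\vp-\langle\vp\rangle c\big).
\]
This function is again periodic. Let $C_1$ bound the norm of $\mc J$ for the supremum norms on $\R$ and on all strips $|\im\theta|<\delta'$ with $\delta'\le\delta$. Set
\[
\Gamma=\max(1,4C_1\sup|R_0|),\qquad \mc K=\{(v,w):\ |v|\le\Gamma,\ |w|\le1\}.
\]
We use the maximum norm for pairs $U=(v,w)$. For $|r|<r_0$, $|\ve|<\ve_0$ and $U\in\mc K$, with $r_0$ and $\ve_0$ small, we have
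\begin{equation}\label{e12}
|R|\le2\sup|R_0|,\qquad |\p_UR|\le C|r|,\qquad |G|+|\p_UG|\le C .
\end{equation}
From now on $r$ and $\ve$ are complex, and $r_0,\ve_0$ are decreased when needed.

Let $\mc G$ be the inverse of $r^\kappa\p_\theta-B(\ve)$ on continuous periodic functions of real $\theta$, when this inverse exists. Define the open set
\[
\mc D=\big\{(r,\ve):\ 0<|r|<r_0,\ |\ve|<\ve_0,\ \mc G\text{ exists and }\|\mc G\|<|r|^{-1/2}\big\}.
\]
For $(r,\ve)\in\mc D$ consider the map
\[
\Phi(U)=\big(\mc JR(U),\ r\,\mc GG(U)\big).
\]
By \eqref{e12} it sends the set of continuous periodic functions with values in $\mc K$ into itself, with Lipschitz constant at most $1/2$. Its fixed point $U^*$ is holomorphic in $(r,\ve)\in\mc D$, and real for real $(r,\ve)$. We define the {\it bifurcation function}
\[
d(r,\ve)=\nu(\ve)+r\langle R(U^*)\rangle .
\]

\begin{lemma}\label{l5}
For $|\arg r|<\pi/(2\kappa)$ write $\zeta=r^{-\kappa}$, and put $\alpha=1/(4\kappa n)$.
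\begin{itemize}
\item[$(a)$] The set $\mc D$ contains
\begin{align*}
\mc D_1&=\{0<|r|<r_0,\ |\arg\zeta|<\pi/4,\ |\ve|<\ve_0\},\\
\mc D_2&=\{0<|r|<r_0,\ \re\zeta>|\zeta|^{1-\alpha},\ |\ve|\le|r|\}.
\end{align*}
\item[$(b)$] For real $\ve$, the small periodic orbits of \eqref{e1} are in one to one correspondence with the small positive zeros of $d(\cdot,\ve)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ For small $\ve_0$, the matrices $e^{i\phi}B(\ve)$ with $|\phi|\le\pi/4$ and $|\ve|\le\ve_0$ form a compact family with no eigenvalues on the imaginary axis. So on $\mc D_1$ the operator $\mc G$ is convolution on $\R$ with a kernel bounded by $C|\zeta|e^{-|\zeta||\theta|/C}$. Hence its norm is bounded there.

For real $\lambda\ne0$ and $\re\zeta>0$, the scalar operator $\zeta^{-1}\p_\theta-\lambda$ has an inverse of norm at most $|\zeta|/(|\lambda|\re\zeta)$. This is the step that needs real eigenvalues. We put $B(0)$ in triangular form and solve for one component after another. For $\ve=0$ and $\re\zeta>|\zeta|^{1-\alpha}$ this gives
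\[
\|\mc G\|\le C\big(|\zeta|/\re\zeta\big)^{n-2}\le C|r|^{-1/4}.
\]
If $|\ve|\le|r|$ then $\|B(\ve)-B(0)\|\le C|r|$. By a Neumann series the same bound holds on $\mc D_2$, with another constant.

$(b)$ Take a small periodic solution of \eqref{e10}. Averaging the equation for $\log\rho$ gives $\nu=-\langle\rho R_0\rangle$, and so $\log(\rho/r)=\mc J(\rho R_0)$. It follows first that $\rho\le2r$, and then that $|v|\le\Gamma/2$. Since $\rho R_0=rR$, the pair $(v,w)$ is a fixed point of $\Phi$. Hence $(v,w)=U^*$ and $d(r,\ve)=0$. In particular the solution is determined by $r$. Conversely, if $d(r,\ve)=0$ then $U^*$ solves \eqref{e11}.
\end{proof}

Next we approximate $d$ by functions that are holomorphic at $r=0$.

\begin{lemma}\label{l6}
There are constants $c_0,C>0$ and holomorphic functions $V_k$ on $|\ve|<\ve_0$ with the following property. For each $N\ge1$ put $t_N=(c_0/N)^{1/\kappa}$. Then there is a holomorphic function $d_N$ on $\{|r|<t_N,\ |\ve|<\ve_0\}$ such that
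\[
|d_N|\le C,\qquad d_N=\sum_{k=0}^NV_k(\ve)r^k+O(r^{N+1}),
\]
and
\begin{equation}\label{e13}
|d-d_N|\le(|r|/t_N)^N\qquad\text{on }\ \mc D\cap\{|r|<t_N\}.
\end{equation}
\end{lemma}

\begin{proof}
Define $U_j=(v_j,w_j)$ by $U_0=0$ and
\begin{equation}\label{e14}
v_{j+1}=\mc JR(U_j),\qquad w_{j+1}=B(\ve)^{-1}\big(r^\kappa w_j'-rG(U_j)\big).
\end{equation}
Fix $N$. For $0\le j\le N+1$ let $\|\cdot\|_j$ be the supremum norm on the strip $|\im\theta|<\delta(1-j/(N+2))$. As long as the iterates take values in $\mc K$, the bounds \eqref{e12} and Cauchy's estimate for the derivative give
\begin{equation}\label{e15}
\|U_{j+1}-U_j\|_{j+1}\le C\big(|r|+N|r|^\kappa\big)\|U_j-U_{j-1}\|_j,\qquad 1\le j\le N,
\end{equation}
with $C$ independent of $N$ and $j$.

Choose $c_0$ so small that $t_1\le r_0$, and that for $|r|<t_N$ the factor in \eqref{e15} is at most $1/(4\Gamma)$ and $\|w_1\|_1\le1/2$. We also have $\|v_1\|_1\le\Gamma/2$. By induction $\|U_{j+1}-U_j\|_{j+1}\le4^{-j}$ for $1\le j\le N$, and the iterates do stay in $\mc K$.

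The iterates are holomorphic in $(r,\ve)$, and \eqref{e15} shows that $U_{j+1}-U_j=O(r^j)$. By the Schwarz lemma,
\begin{equation}\label{e16}
\|U_{N+1}-U_N\|_{N+1}\le(|r|/t_N)^N .
\end{equation}
Put $d_N=\nu+r\langle R(U_N)\rangle$. These functions are uniformly bounded, and $d_{N+1}-d_N=O(r^{N+1})$. So the coefficient of $r^k$ in $d_N$ is the same for all $N\ge k$. This coefficient is, by definition, the focal value $V_k(\ve)$.

Now let $(r,\ve)\in\mc D$ with $|r|<t_N$. By \eqref{e14},
\[
U_N-\Phi(U_N)=\big(v_N-v_{N+1},\ \mc GB(\ve)(w_{N+1}-w_N)\big).
\]
Since $\Phi$ is a contraction, on the real axis we get
\[
\|U^*-U_N\|\le2\|U_N-\Phi(U_N)\|\le C|r|^{-1/2}\|U_{N+1}-U_N\| .
\]
By \eqref{e12} we have $|d-d_N|\le C|r|^2\|U^*-U_N\|$. Together with \eqref{e16} this proves \eqref{e13}, provided $r_0$ is small.
\end{proof}

The following lemma rules out flat terms such as \eqref{e3}.

\begin{lemma}\label{l7}
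For every $r\in(0,r_0)$ and every $k\ge0$, the germ of $\p_r^kd(r,\cdot)$ at $\ve=0$ belongs to the Bautin ideal $\mc B$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $\C\{\ve\}$. By Krull's intersection theorem, $\mc B=\bigcap_j(\mc B+\mathfrak m^j)$. Let $\Lambda$ be a linear functional on $\C\{\ve\}$ that vanishes on $\mc B+\mathfrak m^j$ for some $j$. It is a linear combination of derivatives of order less than $j$ at $\ve=0$, so it commutes with $\p_r$. Hence it suffices to prove that $\chi(r)=\Lambda d(r,\cdot)$ vanishes on $(0,r_0)$ for every such $\Lambda$.

The functions $\Lambda d_N(r,\cdot)$ are bounded on $|r|<t_N$, uniformly in $N$. They are $O(r^N)$, because $\Lambda V_k=0$ for all $k$. By the Schwarz lemma they are bounded by $C(|r|/t_N)^N$. Suppose that $\re\zeta>|\zeta|^{1-\alpha}$ and $|r|<t_N$. By Lemma \ref{l5}$(a)$, the estimate \eqref{e13} holds on the ball $|\ve|\le|r|$. Cauchy's estimates on this ball give
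\[
|\chi(r)|\le C|r|^{-j}(|r|/t_N)^N .
\]
Take for $N$ the integer part of $c_0(2|r|)^{-\kappa}$, so that $t_N\ge2|r|$. We obtain $c_1>0$ such that
\begin{equation}\label{e17}
|\chi|\le Ce^{-c_1|\zeta|}\qquad\text{for }\re\zeta>|\zeta|^{1-\alpha}\text{ and }|\zeta|\text{ large}.
\end{equation}

Substitute $\zeta=s+s^{1-\alpha/2}$, where $\re s\ge s_0$ and $s_0$ is large. Then $|s|/2\le|\zeta|\le2|s|$, and
\[
\re\zeta\ge|s|^{1-\alpha/2}\sin(\pi\alpha/4)>|\zeta|^{1-\alpha}.
\]
So $\chi$ becomes a holomorphic function $\widetilde\chi(s)$ on the closed half plane $\re s\ge s_0$. By \eqref{e17} it is bounded by $Ce^{-c_1|s|/2}$, and hence
\[
\int_{\R}\frac{\log|\widetilde\chi(s_0+it)|}{1+t^2}\,dt=-\infty .
\]
For a bounded holomorphic function on a half plane this forces $\widetilde\chi\equiv0$ \cite[Chapter III]{Ko88}. Thus $\chi(r)=0$ for all small $r>0$. Since $\chi$ is analytic on $(0,r_0)$, it vanishes on the whole interval.
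\end{proof}

\subsection{Proof of Theorem \ref{t3}}

$(b)$ We use Cartan's division theorem with bounds \cite[Chapter II, Section D]{GR65}. It gives an arbitrarily small complex neighborhood $\Pi$ of $\ve=0$ and a constant $C$ with the following property. Every bounded holomorphic function $\vp$ on $\Pi$ whose germ belongs to $(V_0,\ldots,V_l)$ can be written on $\Pi$ as $\sum_{k\le l}\vp_kV_k$, with $\sup_\Pi|\vp_k|\le C\sup_\Pi|\vp|$.

By Lemmas \ref{l5}$(a)$ and \ref{l6},
\[
d(r,\ve)=\sum_{k=0}^{l+1}V_k(\ve)r^k+O(|r|^{l+2})
\]
uniformly on $\mc D_1$. Apply Cauchy's estimates on discs centered at $r>0$ with radius proportional to $r$. They show that $d(\cdot,\ve)$ is of class $C^{l+1}$ on $[0,r_0/2]$, that $\p_r^kd(0,\ve)=k!\,V_k(\ve)$ for $k\le l$, and that $\p_r^{l+1}d$ is bounded uniformly in $(r,\ve)$. By Lemma \ref{l7} the division theorem applies to $\p_r^{l+1}d(r,\cdot)$. This gives
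\begin{equation}\label{e18}
|\p_r^{l+1}d(r,\ve)|\le C_2\,V(\ve),\qquad V(\ve):=\max_{k\le l}|V_k(\ve)|,
\end{equation}
for $0\le r\le r_0/2$ and $\ve\in\Pi$.

Fix $0<r_1<\min(1,r_0/2,1/C_2)$, and let $\ve\in\Pi$ be real. Suppose that $d(\cdot,\ve)$ has $l+1$ distinct zeros in $(0,r_1)$. By Rolle's theorem each of $d,\p_rd,\ldots,\p_r^ld$ has a zero there. Integrating \eqref{e18} successively from these zeros, we get
\[
|\p_r^kd|\le C_2\,r_1^{\,l+1-k}\,V(\ve)\quad\text{on }[0,r_1],\qquad k=0,\ldots,l .
\]
At $r=0$ this gives $V(\ve)\le C_2r_1V(\ve)$, so $V(\ve)=0$. The case $k=0$ then shows that $d(\cdot,\ve)\equiv0$ on $[0,r_1]$.

Hence $d(\cdot,\ve)$ either has at most $l$ zeros in $(0,r_1)$ or vanishes identically there. In the second case the corresponding periodic orbits form a continuous family, and none of them is a limit cycle. Since $r_1$ does not depend on $\ve$, Lemma \ref{l5}$(b)$ gives $\Cycl(\mc X_\ve,0)\le l$.

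$(a)$ If $V_k(0)=0$ for all $k$, then \eqref{e18} and Taylor's formula give $d(\cdot,0)\equiv0$. So $\mc X_0$ has a continuous family of periodic orbits that surround the origin and shrink to it. Every center manifold contains the small ones, and they fill a punctured neighborhood of the origin in it. Thus the origin is a center, and the center manifold is locally unique.

If some $V_k(0)\ne0$, then by Lemma \ref{l6} the function $d(\cdot,0)$ has no small positive zeros, so there are no small periodic orbits. By \eqref{e10} the return map on $\mc M^c$ is defined on a segment ending at the origin. It has no fixed points near the origin other than the origin itself, which is therefore a focus. \qed

\end{document}
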